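# Trace Formula up to the Ehrenfest Time for the Four Quantum Baker Maps on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The baker map on the sphere has four standard quantizations in every even dimension $N$. We prove a trace formula for all of them, with a remainder that tends to zero for times $n\le\log_2N-C\log\log N$. It gives the quantum correction to the action of every non-polar periodic orbit in closed form, and it contains a further term due to the poles. This term separates two quantizations whose action corrections are identical. For each of the other pairs the spectra differ, in infinitely many dimensions, by at least $c\sqrt N/\log N$ mean level spacings.

*PACS*: 05.45.Mt

## 1. Introduction

Periodic orbit theory [1] represents the traces of a quantized chaotic map as
$$\operatorname{Tr}U^n\approx\sum_{\rm p.o.}A_o\,e^{iS_o/\hbar}.\tag{1}$$
The right side depends only on the classical map, while the left side also depends on its quantization. Pakoński [2] studied this mismatch for the four quantizations $B_{(ab)}$, $a,b\in\{0,1\}$, of the baker map on the sphere [3]. He attributed it to corrections $S_o=S_{\rm class}+\hbar S_{\rm quant}$, which he extracted numerically from coherent state amplitudes. He also argued that the eigenvalues must then differ by at least the order of the mean level spacing.

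For the baker map on the torus, semiclassical expansions show that the discontinuities add anomalous terms to (1) [4,5], which a reflected variant avoids [6]. The dependence of spectra on the quantization was investigated semiclassically and numerically in [7,8]. The propagation of observables by the torus baker map is rigorously controlled up to the Ehrenfest time [9]. Trace formulas for logarithmic times have been proved for smooth hyperbolic dynamics [10,11], but those proofs do not cover discontinuous maps. We know of no earlier proof of (1) on this time scale for a baker map with diffraction.

In the coordinates $x=(1+\cos\theta)/2$ and $\phi$, the classical map of [3] is
$$\Theta(x,\phi)=(2x-\varepsilon,\phi'),\qquad \varepsilon=\lfloor2x\rfloor,\qquad 2\phi'=\phi \pmod{2\pi},\tag{2}$$
where $\cos\phi'<0$ if $\varepsilon=0$ and $\cos\phi'>0$ if $\varepsilon=1$. The fixed points of $\Theta^n$ off the poles are labelled by the angles $\phi\in\frac{2\pi}{2^n-1}\mathbb Z$ modulo $2\pi$, other than $0$ and $\pm2\pi/3$. Call this set $\mathcal F_n$, and put
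$$\sigma(\phi)=\sum_{0\le t<n,\ \cos 2^t\phi>0}2^t\phi\pmod{2\pi}.\tag{3}$$

Our main result is that there is an absolute constant $C$ such that, for all $n\ge1$ and all even $N\ge C2^n$,
$$\boxed{\operatorname{Tr}B_{(ab)}^n=\frac{2^{n/2}}{2^n-1}\sum_{\phi\in\mathcal F_n}e^{-i(N+a-b)\sigma(\phi)}+\tau_n^{(ab)}+O\!\left((\log N)^C\Big(\frac{2^n}{N}\Big)^{1/100}\right)}\tag{4}$$
with an absolute implied constant. The pole term $\tau_n^{(ab)}$ is the convergent series (22). It is independent of $N$ and is $O(n^C)$. The remainder tends to zero until $O(\log\log N)$ steps before the Ehrenfest time $\log_2N$.

The proof compares the quantum map with a weighted composition operator of the doubling map. Operators that generate the orbit sums of the baker map were used in [12], and transfer operators of this kind were analysed semiclassically in [13]. Our task is to control the difference between the two operators.

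Section 2 decomposes the evolution operator, and section 3 completes the proof of (4). Section 4 derives the consequences for actions, first traces and spectra. Section 5 concludes.

## 2. Decomposition of the Evolution Operator

We write $X\lesssim Y$ if $|X|\le CY$ with an absolute constant, and $X\preceq Y$ if $|X|\le C(\log N)^CY$. We assume that $\mu=2^n/N$ is below a small absolute constant. All times $r,s,t$ are at most $n$. Intervals of sites consist of consecutive integers, and $\|\cdot\|$ is the $\ell^2$ norm or the operator norm.

*The model.* Let $N=2j+1$ be even, $\hbar=2/N$, and $R_{m',m}=\langle j,m|e^{-i\pi J_y/2}|j,m'\rangle$. The unitary map $B=B_{(ab)}$ of [2,3] is $R^{-1}\operatorname{diag}(R',R'')$. Here $R'_{m,l}=\sqrt2R_{m,2l+j+a}$ for $m,l<0$, and $R''_{m,l}=\sqrt2R_{m,2l-j-1+b}$ for $m,l>0$.

Write $|k\rangle=|j,k-j\rangle$. We identify the Hilbert space with the range of the projection $P$ onto the sites $0\le k<N$ in $\ell^2(\mathbb Z)$, and extend its operators by zero. Put $H=\operatorname{sgn}J_x$ and $\nu=N+a-b$. Since $R^{-1}J_zR=J_x$,
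$$B=2^{-1/2}\big[(P-H)V_0+(P+H)V_1\big],\qquad V_\varepsilon|k\rangle=|2k+a-\varepsilon\nu\rangle.\tag{5}$$

*Matrix elements of $H$.* Define
$$\gamma(y)=\left(\frac{\Gamma(\frac{y+1}2)}{\sqrt2\,\Gamma(\frac y2+1)}\right)^{1/2},\qquad u(y)=\frac{\gamma(y)}{\gamma(N-1-y)}.\tag{6}$$
Then $\gamma(y)\gamma(y+1)=(y+1)^{-1/2}$. By Stirling's formula, $\gamma$ is holomorphic with $|\gamma(y)|\asymp|y+1|^{-1/4}$ for $\operatorname{Re}y\ge-7/8$.

Let $z_k=u(k)^{(-1)^k}$ and $\rho_k=2\langle k+1|J_x|k\rangle=\sqrt{(k+1)(N-1-k)}$. The pair $(\rho_{k-1}z_{k-1},\rho_kz_{k+1})$ equals $(k,k+1)z_k$ for even $k$, and $(N-k,N-1-k)z_k$ for odd $k$. Hence
$$v_+(k)=(2/\pi N)^{1/2}(-1)^{\lfloor k/2\rfloor}z_k$$
is an eigenvector of $J_x$ with eigenvalue $1/2$. It is normalized, because $\gamma(2p)^2$ and $\gamma(2p+1)^{-2}$ have the generating functions $\sqrt{\pi/2}\,(1-\zeta)^{-1/2}$ and $\sqrt{\pi/2}\,(1-\zeta)^{-3/2}$.

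The parity $(-1)^k$ anticommutes with $J_x$. Thus $H_{kk}=0$, and $v_-(k)=(-1)^kv_+(k)$ has eigenvalue $-1/2$. In the eigenbasis of $J_x$, the operator $J_z$ couples only neighbours, and $|\langle v_+|J_z|v_-\rangle|=N/4$. This gives the Christoffel–Darboux identity
$$[J_z,H]=\pm\tfrac N2\big(|v_+\rangle\langle v_-|-|v_-\rangle\langle v_+|\big).$$
The sign is fixed by $\operatorname{Tr}HJ_x>0$, and we obtain
$$H(k,l)=H_\flat(k,l)\left(\frac{u(k)}{u(l)}\right)^{(-1)^k},\qquad H_\flat(k,l)=\frac{2\sin\frac\pi2(k-l)}{\pi(k-l)},\quad H_\flat(k,k)=0.\tag{7}$$

*The flat operator.* Use the Fourier transform $\hat\psi(\phi)=\sum_k\psi(k)e^{ik\phi}$ and the plane waves $e_\omega(k)=e^{-i\omega k}$. On $\ell^2(\mathbb Z)$, the operator $H_\flat$ multiplies $\hat\psi$ by $\operatorname{sgn}\cos\phi$. Put
$$A_0=2^{-1/2}(1-H_\flat)V_0,\qquad A_1=2^{-1/2}(1+H_\flat)V_1,\qquad A=A_0+A_1.$$
Doubling maps each of the half circles $\cos\phi<0$ and $\cos\phi>0$ bijectively onto the circle. So $A_0$ and $A_1$ are isometries with orthogonal ranges, and $\|A\|=\sqrt2$.

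For a binary word $w=\varepsilon_0\dots\varepsilon_{s-1}$ put $A_w=A_{\varepsilon_{s-1}}\cdots A_{\varepsilon_0}$ and $[w]=\sum_t2^{s-1-t}\varepsilon_t$. Then
$$\widehat{A_w\psi}(\phi)=2^{s/2}\chi_w(\phi)e^{ic_w\phi}\hat\psi(2^s\phi),\qquad c_w=a(2^s-1)-\nu[w].$$
Here $\chi_w$ is the indicator of the angles for which $\cos2^{s-1-t}\phi$ has the sign $2\varepsilon_t-1$ for every $t$. Doubling acts on $|\phi|\in[0,\pi]$ as the tent map. Therefore $\chi_w$ is the indicator of $\beta_w<|\phi|<\beta_w'$, where $[\beta_w,\beta_w']$ runs once through the $2^s$ equal parts of $[0,\pi]$. Consequently
$$\langle l|A_w|k\rangle=2^{s/2}\kappa_w(2^sk+c_w-l),\qquad \kappa_w(m)=\frac{\sin m\beta_w'-\sin m\beta_w}{\pi m},\qquad|\kappa_w|\le2^{-s},\tag{8}$$
with $\kappa_w(0)=2^{-s}$.

We use two elementary facts. Poisson summation gives, for integers $T\ge1$ and $m$,
$$\sum_{k\in\mathbb Z}\kappa_w(Tk+m)e^{-i\omega k}=\frac1T\sum_{T\phi=\omega\ (2\pi)}\chi_w(\phi)e^{im\phi},\tag{9}$$
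provided that none of these $\phi$ is a jump of $\chi_w$. Abel summation gives, for $y\ge1$ and $\operatorname{dist}(\vartheta,2\pi\mathbb Z)\ge\eta>0$,
$$\sum_{p\ge0}\frac{e^{i\vartheta p}}{p+y}\lesssim\log\Big(1+\frac1{\eta y}\Big)\lesssim(\eta y)^{-1/2}.\tag{10}$$

*A norm estimate.* Although $\|A^s\|=2^{s/2}$, every interval $J$ of length at most $N$ satisfies
$$\|1_JA^sP\|\lesssim s+1.\tag{11}$$

To prove this, take $J=[l_0,l_0+N)$ and $\psi=P\psi$. Let $\psi_q$ be the restriction of $\psi$ to the sites with $q\nu\le2^sk+a(2^s-1)-l_0<(q+1)\nu$. Each $\psi_q$ occupies $O(2^{-s}N)$ sites, and
$$A^s\psi=\sum_m\sum_wA_w\psi_{[w]+m},$$
where $O(2^s)$ values of $m$ occur. For $|m|\le10$ the inner sum has norm at most $\|\psi\|$, by orthogonality.

For $|m|>10$, the number $z=2^sk+c_w-l_0$ satisfies $|z|\ge|m|N/2\ge5N$. Put $l=l_0+y$ in (8) and expand $(z-y)^{-1}=\sum_py^pz^{-p-1}$. The $p$-th term of the inner sum is $(y/N)^p$ times a trigonometric polynomial in $y$ of period $2^{s+1}$. Its frequencies $\pm\beta_w,\pm\beta'_w$ have bounded multiplicity, and its coefficients are $\lesssim5^{-p}|m|^{-1}N^{-1/2}\|\psi_{[w]+m}\|$. By Parseval's identity its norm on $J$ is $\lesssim5^{-p}\|\psi\|/|m|$. Summing over $p$ and $m$ proves (11).

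*Truncated plane waves.* Let $I=[k_0,k_1)\subset[0,N)$ and $\eta=\operatorname{dist}(\omega,\pi\mathbb Z)>0$. Exactly one solution $\omega_w$ of $2^s\omega_w=\omega$ lies in the support of $\chi_w$. Put $I_w=[2^sk_0+c_w,2^sk_1+c_w)$. Then
$$A_w(e_\omega1_I)=2^{-s/2}e^{ic_w\omega_w}e_{\omega_w}1_{I_w}+\xi_w,\qquad \xi_w(l)\lesssim2^{-s/2}\sum_{z}\log\Big(1+\frac{1/\eta}{1+2^{-s}|l-z|}\Big),\tag{12}$$
where $z$ runs over the two ends of $I_w$.

Indeed, for $l\in I_w$ the sum over $k\in I$ is the complete sum (9), with $T=2^s$, minus two tails. For $l\notin I_w$ it is a difference of two tails. Since $2^s\beta_w,2^s\beta_w'\in\pi\mathbb Z$, (10) applies to each tail after at most one term has been removed.

The intervals $I_w$ are translates of one another by multiples of $\nu$. Let $|J|\le N$. Only $O(1)$ ends lie within $N$ of $J$, and each contributes $O(\eta^{-1/2})$ to the norms of the $\xi_w$. An end at distance about $mN$ contributes $O(\eta^{-1}m^{-1}(2^s/N)^{1/2})$ on $J$. Hence
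$$\sum_w\|1_J\xi_w\|\preceq\eta^{-1/2}+\eta^{-1}(2^s/N)^{1/2}.\tag{13}$$

The angles $\omega_w$ are $2\pi2^{-s}$ apart, and $\eta_w=\operatorname{dist}(\omega_w,\pi\mathbb Z)\ge2^{-s}\eta$. So for any $K$ of the words,
$$\sum2^{-s/2}\eta_w^{-1/2}\lesssim\eta^{-1/2}+K^{1/2}.\tag{14}$$

A *packet of scale $L$* is a vector $L^{-1/2}e_{\pm\pi/2}1_J$ with $J$ an interval and $|J|\le L$. If $g$ is such a packet, $V_\varepsilon^\dagger g$ is a truncated plane wave of frequency $\pi$. Its overlap with $e_{\omega_w}1_{I_w}$ is therefore $\lesssim L^{-1/2}\min(L,1/\eta_w)\le\eta_w^{-1/2}$. For $L\le N$, only $K\lesssim1+2^s|I|/N$ of these overlaps are nonzero. Thus (12)–(14) give
$$\langle g|V_\varepsilon A^s|e_\omega1_I\rangle\preceq\eta^{-1/2}+(2^s/N)^{1/2}\big(|I|^{1/2}+\eta^{-1}\big).\tag{15}$$

*The defect.* By (5),
$$E:=BP-PA=2^{-1/2}D(V_1-V_0),\qquad D=H-PH_\flat,\qquad B^tP-PA^t=\sum_{r+s=t-1}B^rEA^s.\tag{16}$$
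We now expand $D$ in packets.

Let $d(k)=\min(k+1,N-k)$ on $[0,N)$, and let $d$ be the distance to $[0,N)$ elsewhere. Divide each half of $[0,N)$, and each side of its complement, into blocks $L\le d<2L$ of scale $L=1,2,4,\ldots<N$. Cut the remaining sites with $d\le N^4$ into consecutive *remote* blocks of length $N$ (the last may be shorter), and give them the scale $N$. We claim that
$$D=\sum_\alpha c_\alpha|f_\alpha\rangle\langle g_\alpha|+D',\qquad\sum_{\alpha\text{ of scales }(L,L')}|c_\alpha|\preceq\left(\frac{\min(L,L')}{\max(L,L')}\right)^{1/4}.\tag{17}$$
Here $f_\alpha$ and $g_\alpha$ are packets of scales $L$ and $L'$, supported in blocks of those scales, and $f_\alpha=Pf_\alpha$.

The operator $D'$ consists of the columns with $d>N^4$. It has rank at most $N$ and Hilbert–Schmidt norm $O(N^{-3/2})$, so its trace norm is $O(1/N)$. Since $\|A^s\|\le N^{1/2}$, it contributes $O(N^{-1/2})$ to each normalized expression below.

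By (7), $D(k,l)=\frac2\pi\sin\frac\pi2(k-l)\,G_\pm(k,l)$, with the sign $(-1)^k$. For $l\in[0,N)$,
$$G_\pm(y,y')=\frac{(u(y)/u(y'))^{\pm1}-1}{y-y'},$$
and otherwise $G_\pm=-1/(y-y')$. Take real $y,y'$ in two blocks inside $[0,N)$, and move them over complex discs of radii $d(y)/8$ and $d(y')/8$. There are three cases.

- If $|y-y'|\le\frac12\max(d(y),d(y'))$, then $L\asymp L'$, and $G_\pm\lesssim1/L$ by Cauchy's estimate for $u^{\pm1}$.
- Otherwise, for blocks in the same half, $G_\pm\lesssim\max(L,L')^{-3/4}\min(L,L')^{-1/4}$.
- Otherwise, for blocks in opposite halves, $|y-y'|\gtrsim N$ and $G_\pm\lesssim N^{-1}(N^2/LL')^{1/4}$.

A second application of Cauchy's estimate gives, in all cases,
$$|G_\pm|+L|\partial_yG_\pm|+L'|\partial_{y'}G_\pm|+LL'|\partial_y\partial_{y'}G_\pm|\lesssim(LL')^{-1/2}\left(\frac{\min(L,L')}{\max(L,L')}\right)^{1/4}.\tag{18}$$
For outside blocks (18) is immediate, and it gains a factor $1/m$ on the $m$-th remote block.

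Summation by parts in both variables writes $G_\pm$, on a pair of blocks, as a combination of products of indicators of intervals. The total weight is bounded by the right side of (18). The sine and the parity factors $(1\pm(-1)^k)/2$ supply the frequencies $\pm\pi/2$. This proves (17), and in particular $\sum|c_\alpha|\preceq1$.

## 3. Contributions of the Periodic Orbits and of the Poles

Let $\Lambda\ge256$ be an integer, with $\mu\Lambda$ below a small absolute constant. Let $Q$ project onto $\Lambda\le k<N-\Lambda$. By (16),
$$\operatorname{Tr}B^n=\operatorname{Tr}QA^n+\operatorname{Tr}(P-Q)B^n+\sum_{r+s=n-1}\operatorname{Tr}(EA^sQB^r).\tag{19}$$
We show that the first term gives the orbits, the second gives the poles, and the third is small.

*Periodic orbits.* For a word of length $n$ put $x_w=[w]/(2^n-1)$ and $k_w=\nu x_w-a$. Then
$$\langle k|A_w|k\rangle=2^{n/2}\kappa_w\big((2^n-1)(k-k_w)\big).$$
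Endpoints $\beta\in\pi\mathbb Z$ do not contribute to (8). The others produce frequencies $\pm(2^n-1)\beta$ in $k$. These are at distance at least $\operatorname{dist}(\beta,\pi\mathbb Z)$ from $2\pi\mathbb Z$, because $2^n\beta\in\pi\mathbb Z$. Let $\vartheta_w$ be the least such distance for $w$. Then $\vartheta_w\ge\pi2^{-n}$ and $\sum_w1/\vartheta_w\lesssim n2^n$.

For the two constant words, $k_w$ is at least $\Lambda-1$ away from the support of $Q$. By (10) they contribute $O(\Lambda^{-1/2})$.

For any other word, $k_w$ lies inside this support, at a distance $d_w\gtrsim N\min(x_w,1-x_w)$ from its ends. By (10) and the Cauchy–Schwarz inequality, extending all these sums to $k\in\mathbb Z$ costs
$$\lesssim2^{-n/2}\sum_w(\vartheta_wd_w)^{-1/2}\lesssim2^{-n/2}(n2^n)^{1/2}(n2^n/N)^{1/2}=n\mu^{1/2}.$$

Now apply (9) with $T=2^n-1$ and $\omega=0$. The angles that occur for nonconstant words form $\mathcal F_n$, and $(x_w,\phi)$ is the corresponding fixed point of (2). At such an angle $c_w\phi=-\nu[w]\phi=-\nu\sigma(\phi)$ modulo $2\pi$. Hence
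$$\operatorname{Tr}QA^n-\frac{2^{n/2}}{2^n-1}\sum_{\phi\in\mathcal F_n}e^{-i\nu\sigma(\phi)}\preceq\Lambda^{-1/2}+\mu^{1/2}.\tag{20}$$

*Long packets.* Let $f=Pf$ be a packet of scale $L\le N$, and let $g$ be any packet of scale at most $N$. We claim that, for $r+s\le n$,
$$\langle g|V_\varepsilon A^sQB^r|f\rangle\preceq L^{-1/2}+\mu^{1/2}.\tag{21}$$

By (15) with $\eta=\pi/2$ and by (17), $\|EA^tf\|\preceq L^{-1/2}+\mu^{1/2}$. Since $\|B\|=1$, (16) gives the same bound for $\|B^rf-PA^rf\|$.

By (12) and (13), $QB^rf$ is therefore a sum of $K\lesssim1+2^rL/N$ truncated plane waves, plus an error of norm $\preceq L^{-1/2}+\mu^{1/2}$. The waves have amplitude $(2^rL)^{-1/2}$ and lengths at most $\min(2^rL,N)$. Their frequencies are distinct solutions of $2^r\omega_w=\pm\pi/2$.

The error is handled by (11). Apply (15) to each wave, and use (14) together with $\sum_w1/\eta_w\lesssim(r+1)2^r$. The total is
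$$\preceq L^{-1/2}K^{1/2}+(2^rL)^{-1/2}(2^s/N)^{1/2}\Big(K\min(2^rL,N)^{1/2}+2^r\Big).$$
Since $K\min(2^rL,N)^{1/2}\lesssim2^rL^{1/2}$, this proves (21).

*The poles.* On the sites $k\ge0$ define $H_\infty$ by (7), with $\gamma$ in place of $u$, and let $U_c|k\rangle=|2k+c\rangle$. Set
$$W_-=\frac{(1-H_\infty)U_a}{\sqrt2},\qquad W_+=\frac{(1+H_\infty)U_{1-b}}{\sqrt2},\qquad \tau_n^{(ab)}=\sum_{k\ge0}\langle k|W_-^n+W_+^n|k\rangle.\tag{22}$$
The operator $W_-$ is the entrywise limit of $B$ as $N\to\infty$. The operator $W_+$ is its limit after the reflection $k\mapsto N-1-k$, which preserves $H$. Both are therefore contractions. Write $W=2^{-1/2}(1\pm H_\infty)U$ for either of them.

Let $P_+$ project onto $k\ge0$. The proof of (18) gives an expansion (17) of $D_\infty=H_\infty-P_+H_\flat$ over all dyadic scales. Now there are no remote blocks and no $D'$, and $\lesssim$ replaces $\preceq$.

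For $\omega\in\{0,\pi\}$ and a finite interval $J\subset[0,\infty)$, this implies $\|(H_\infty-\cos\omega)e_\omega1_J\|\lesssim1$. Indeed, the bound holds for $H_\flat$ by Plancherel's theorem. The contribution of $D_\infty$ is bounded because $\langle g_\alpha|e_\omega1_J\rangle\lesssim L'^{-1/2}$.

Up to a vector of bounded norm, $W_+^\dagger$ thus annihilates $e_\pi1_J$. In the same sense, $W_-^\dagger$ sends $e_\pi1_J$ to a truncated wave of frequency $0$ and amplitude $\sqrt2$, which it annihilates at the next step. For a packet $f=P_+f$ of scale $L$, the vector $U^\dagger f$ has frequency $\pi$ and amplitude $L^{-1/2}$. Consequently
$$\langle f|UW^t|k\rangle\lesssim L^{-1/2}\qquad\text{for all }t,k\ge0.\tag{23}$$

Let $\tilde A=2^{-1/2}(1\pm H_\flat)U$. This isometry has powers of the form (8), for a constant word. If $\|v\|\le1$ and $v$ is supported in $|k|\lesssim L'$, the Hilbert–Schmidt norm of the relevant part of (8) gives
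$$\|1_{|l|>M}\tilde A^tv\|\lesssim\min\big(1,(2^tL'/M)^{1/2}\big)\le(2^tL'/M)^{1/5}.$$
On the half line $W-\tilde A=\pm2^{-1/2}D_\infty^\dagger U$. Insert the expansion of $D_\infty^\dagger$ into
$$W^t|k\rangle=\tilde A^t|k\rangle+\sum_{t'<t}\tilde A^{t-1-t'}(W-\tilde A)W^{t'}|k\rangle$$
and use (23). The dyadic sum $\sum_{L,L'}(\min/\max)^{1/4}L^{-1/2}L'^{1/5}$ converges, so
$$\|1_{l>M}W^t|k\rangle\|\lesssim\big(2^t(k+1)/M\big)^{1/5}.\tag{24}$$

Next we compare $B$ with $W$. Let $0\le m\le N/4+1$. By (7) and $(\log\gamma)'(y)\lesssim1/(y+1)$,
$$H(l,m)-H_\infty(l,m)\lesssim\begin{cases}N^{-1/2}\big((m+1)d(l)\big)^{-1/4},&0\le l<N,\\ l^{-3/4}(m+1)^{-1/4},&l\ge N.\end{cases}$$
For $l\le N/2$ this follows from $\gamma(N-1-m)/\gamma(N-1-l)=1+O(|l-m|/N)$. For $l>N/2$ one bounds the two kernels separately.

Taking Hilbert–Schmidt norms gives $\|(B-W)1_{[0,M]}\|\lesssim(M/N)^{1/4}$ for $1\le M\le N/10$. Choose $M=N(\mu\Lambda)^{1/2}$, use (24) beyond $M$, and telescope. In the coordinate of either pole we obtain
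$$\|(B^r-W^r)|k\rangle\|\preceq(\mu\Lambda)^{1/10},\qquad 0\le k<\Lambda.\tag{25}$$
Let $\tau_{n,\Lambda}$ be the partial sum of (22) over $k<\Lambda$. Then $\operatorname{Tr}(P-Q)B^n-\tau_{n,\Lambda}\preceq\Lambda^{11/10}\mu^{1/10}$.

*Short packets.* By (16) and (17), the last term of (19) is a combination of the matrix elements in (21), with total weight $\preceq1$.

The terms with $L>\Lambda^{1/4}$ contribute $\preceq\Lambda^{-1/8}+\mu^{1/2}$, by (21). The terms with $L\le\Lambda^{1/4}$ and $L'>\Lambda^{3/4}$ contribute $\preceq\Lambda^{-1/8}$, by (11) and (17).

In the remaining terms, $f$ and $g$ are each supported within $\Lambda/2$ of one of the points $0,N$. Their $\ell^1$ norms are at most $\Lambda^{1/8}$ and $\Lambda^{3/8}$. Suppose that $f$ is near $0$. The other case follows by reflection, which replaces $a$ by $1-b$ and complements the words.

By (24) and (25), the part of $B^rf$ beyond $M=2^{-s-6}N$ has norm $\preceq\Lambda^{1/8}(\mu\Lambda)^{1/10}$, and (11) applies to it. For $\Lambda\le k\le M$ and $l$ in the support of $g$, (8) gives
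$$\langle l|V_\varepsilon A_w|k\rangle\lesssim\frac{2^{s/2}}{|2^{s+1}k+c_{w\varepsilon}-l|}.$$
The denominator is at least $2^sk$ if $[w\varepsilon]=0$, and it is $\gtrsim N[w\varepsilon]$ otherwise. The sum over $w$ is therefore $\preceq2^{-s/2}/k+2^{s/2}/N$. Its $\ell^2$ norm over $\Lambda\le k\le M$ is $\preceq\Lambda^{-1/2}$. So this part contributes $\preceq\Lambda^{3/8}\Lambda^{-1/2}=\Lambda^{-1/8}$.

*Completion of the proof.* Collecting the estimates, we have
$$\operatorname{Tr}B^n-\frac{2^{n/2}}{2^n-1}\sum_{\phi\in\mathcal F_n}e^{-i\nu\sigma(\phi)}-\tau_{n,\Lambda}\preceq\Lambda^{-1/8}+\Lambda^{11/10}\mu^{1/10}.\tag{26}$$
Apply this to two cutoffs $\Lambda\le\Lambda'\le2\Lambda$, with $N=2^n(2\Lambda)^{13}$ and $\Lambda$ large. It gives
$$\tau_{n,\Lambda'}-\tau_{n,\Lambda}\lesssim(n+\log\Lambda)^C\Lambda^{-1/8}.$$
Dyadic summation shows that the series (22) converges and that its tail obeys the same bound. Taking $\Lambda$ constant gives $\tau_n^{(ab)}\lesssim n^C$. Finally, the choice $\Lambda=\lceil\mu^{-2/25}\rceil$ in (26) proves (4).

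## 4. Actions, Traces and Spectra of the Four Quantizations

*Quantum corrections to the actions.* Fix $n$ and a non-polar fixed point $(x,\phi)$ of $\Theta^n$, with word $w_0$. Up to a phase, its coherent state is $|\alpha\rangle=Fe_\phi$, where
$$F(k)^2=\binom{N-1}{k}x^k(1-x)^{N-1-k}.$$
The envelope $F$ is unimodal, with maximum $O(N^{-1/4})$. It is thus a superposition of indicators of intervals, with total weight $O(N^{-1/4})$. Equations (12), (13) and (15)–(17) then give, with an error tending to zero in norm,
$$B^n|\alpha\rangle\approx P\sum_w2^{-n/2}e^{ic_w\omega_w}\,e_{\omega_w}F_w,\qquad F_w(l)=F\big(\lfloor2^{-n}(l-c_w)\rfloor\big).$$
The envelope $F_w$ is centred at $N(x+[w_0]-[w])+O(1)$ and has width $O(\sqrt N)$. Only $w=w_0$ survives the projection, and $\omega_{w_0}=\phi$.

By the de Moivre–Laplace theorem, the overlap with $|\alpha\rangle$ tends to that of two concentric Gaussians whose widths differ by the factor $2^n$. Therefore
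$$\langle\alpha|B_{(ab)}^n|\alpha\rangle=\left(\frac2{2^n+2^{-n}}\right)^{1/2}e^{-i(N+a-b)\sigma(\phi)}+o(1).\tag{27}$$
Since $\hbar=2/N$, both (4) and (27) give
$$S_{\rm class}=-2\sigma,\qquad S_{\rm quant}=(b-a)\sigma.\tag{28}$$

For the point $\cos\theta=-5/7$, $\phi=2\pi/7$, we have $\sigma=2\pi/7$. So $S_{\rm class}=-4\pi/7$, and $S_{\rm quant}=0,\ 2\pi/7,\ -2\pi/7,\ 0$ for $(ab)=(00),(01),(10),(11)$. These are the values obtained numerically in [2]. By (3), $\sigma$ is constant along an orbit and additive under repetition. This proves the two further properties observed there.

*The first trace.* The set $\mathcal F_1$ is empty, so $\operatorname{Tr}B_{(ab)}\to\tau_1^{(ab)}$. By (22),
$$\tau_1^{(ab)}=2^{-1/2}\big(\delta_{a0}+\delta_{b1}-\lambda_a+\lambda_{1-b}\big),\qquad\lambda_c=\sum_kH_\infty(k,2k+c).$$
Formula (7) gives
$$\lambda_0=\frac2\pi\sum_{p\ge0}\frac{(-1)^p}{2p+1}\frac{\gamma(4p+2)}{\gamma(2p+1)},\qquad\lambda_1=\frac2\pi\sum_{p\ge0}\frac{(-1)^p}{2p+1}\frac{\gamma(2p)}{\gamma(4p+1)}.$$
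The relation $\gamma(y)\gamma(y+1)=(y+1)^{-1/2}$ shows, term by term, that $\lambda_1=\sqrt2\lambda_0$ and that
$$\lambda_0=\frac1{\sqrt\pi}\sum_{p\ge0}\frac{(-1)^p}{2p+1}\prod_{q=1}^p\Big(1-\frac1{16q^2}\Big)^{1/2}.$$
This series alternates with decreasing terms, so $0<\lambda_0<\pi^{-1/2}$. The four limits are therefore distinct:
$$\tau_1^{(10)}=0,\quad\tau_1^{(11)}=\frac{1-(\sqrt2-1)\lambda_0}{\sqrt2},\quad\tau_1^{(00)}=\frac{1+(\sqrt2-1)\lambda_0}{\sqrt2},\quad\tau_1^{(01)}=\sqrt2.\tag{29}$$
The values $0$ and $\sqrt2$ were known [2,3]. The maps $B_{(00)}$ and $B_{(11)}$ have $S_{\rm quant}=0$ on every non-polar orbit. Their traces nevertheless do not converge to each other.

*Spectra.* Let $B$ and $B'$ be any other pair of distinct quantizations. Then $\Delta=\nu'-\nu\in\{\pm1,\pm2\}$. We first show that, for some $c>0$ and all large $n$,
$$\sum_{\phi\in\mathcal F_n}\big(1-\cos\Delta\sigma(\phi)\big)\ge c\,2^n.\tag{30}$$

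The excluded polar angles have $\sigma=0$, so they may be added to the sum. Write $\phi/2\pi$ as a binary expansion of period $n$. Then $\cos2^t\phi>0$ exactly when the first two digits of the shifted expansion agree. Consider expansions with $2m+1$ zeros in a fixed window, and change the middle zero to one.

If this digit stands in place $p\in\{1,\ldots,n\}$ of a shifted expansion, that point moves by $2\pi2^{-p}/(1-2^{-n})$. For $p=1,2$, the corresponding term of (3) changes from $O(2^{-m})$ to zero. For $3\le p\le m+1$, the term is present both before and after the change. All other terms together change by $O(2^{-m})$.

Hence $\sigma$ changes by $\pi/2+O(2^{-m})$. For a fixed large $m$, at least one member of each of these $2^{n-2m-1}$ pairs has $\Delta\sigma$ at distance at least $\pi/5$ from $2\pi\mathbb Z$. This proves (30).

Let $\theta_k$ and $\theta_k'$ be the eigenphases of $B$ and $B'$. Their mean displacement, in units of the mean spacing $2\pi/N$, is
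$$\delta_N=\frac1{2\pi}\min\sum_k\operatorname{dist}(\theta_k-\theta_k',2\pi\mathbb Z),$$
where the minimum is taken over all matchings. Clearly $|\operatorname{Tr}B^n-\operatorname{Tr}B'^n|\le2\pi n\delta_N$.

We now align the phases of the orbits, a classical device for lower bounds on spectral remainders (see [14]). Take $N=q(2^n-1)-a+b$, where $q$ is a fixed large integer with the parity of $a-b$. Every phase in (4) for $B$ then equals one. By (30), the real part of the difference of the traces is at least $c2^{n/2}-O(n^C)$. Since $2^n\asymp N$, along this sequence of dimensions
$$\boxed{\delta_N\gtrsim\frac{\sqrt N}{\log N}}\tag{31}$$

The spectra also separate on average over $N$. By Parseval's identity, the difference of the two eigenphase counting functions has the following variance over the circle:
$$\mathcal V_N=\frac1{2\pi^2}\sum_{n\ge1}\frac{|\operatorname{Tr}B^n-\operatorname{Tr}B'^n|^2}{n^2}.$$
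Consider the even $N\in[N_0,2N_0]$ and the times $n\le\frac12\log_2N_0$. The remainder in (4) tends to zero uniformly in this range. The main terms have period $2^n-1$ in $N/2$, and distinct values of $\sigma$ give distinct frequencies.

The pole terms affect only the zero frequency. The mean square of the difference of the main terms over a period is therefore at least
$$2^{-n}\sum_\sigma m(\sigma)^2\,|1-e^{i\Delta\sigma}|^2,$$
where $m(\sigma)$ counts the points of $\mathcal F_n$ with the value $\sigma$. All but $O(2^{n/2})$ points have least period $n$, and for these $m(\sigma)\ge n$. By (30), the mean square is $\gtrsim n$ for large $n$. Summing over $n$ gives
$$\frac2{N_0}\sum_{N_0\le N\le2N_0,\ N\text{ even}}\mathcal V_N\gtrsim\log\log N_0.\tag{32}$$

## 5. Conclusions

The traces of the four quantum baker maps on the sphere obey formula (4) up to the Ehrenfest time. On all non-polar orbits, the choice of quantization amounts to replacing $N$ by $N+a-b$. This proves the numerical findings of [2] and extends them to every such orbit.

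These action corrections do not account for the whole difference between the traces. The poles add a term that is independent of $N$ and already distinguishes all four maps at $n=1$.

When the action corrections differ, the lower bound of order $1/N$ on the eigenphase displacement given in [2] improves to $N^{-1/2}/\log N$ for infinitely many $N$. The variance of the difference of the counting functions also diverges on average over $N$.

The exponent $1/100$ in (4) has not been optimized, and we do not know whether (31) is sharp. The proof uses the fact that the azimuths $\pm\pi/2$ of the cut are not periodic under doubling. It therefore does not apply as it stands to the standard baker map on the torus, where a fixed point lies on the cut.
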